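\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\Lp}{L^p_\alpha}
\newcommand{\Wp}{W^{1,p}_\alpha}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[A sharp criterion for $W^{1,p}$ regularity]
{A sharp geometric criterion for $W^{1,p}$ regularity of the stationary linearized Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary linearized Boltzmann equation with incoming data in a bounded convex domain of arbitrary size. We give a necessary and sufficient condition, in terms of the lengths of nearly tangent chords, for the solution to lie in $W^{1,p}$ exactly when the freely transported data do. The condition always holds for $p<2$ and never holds for $p\ge3$. For $2<p<3$ and a $C^2$ boundary it is the finiteness of one integral. For $p=2$ and a $C^{2,\theta}$ boundary it is a trace inequality, which is strictly stronger than the finiteness of that integral. For bounded data the integral decides the question for every $p$ and every convex domain. Every number in $[2,3]$ is the critical exponent of some domain, and positive Gaussian curvature is not necessary for the full range $p<3$.
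\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The regularity of solutions to the Boltzmann equation in a bounded domain is limited by trajectories that graze the boundary. In a non-convex domain they carry discontinuities into the interior \cite{Kim}. In a strictly convex domain the singularity stays at the boundary \cite{GKTT}. Among convex domains its strength still depends on how flat the boundary is. We determine this dependence for the problem
\begin{equation}\label{BVP}
v\cdot\nabla_xf=Lf\quad\text{in }\Om\times\R^3,\qquad f=g\quad\text{on }\Gamma^-.
\end{equation}
Throughout, $\Om\subset\R^3$ is bounded, open and convex, with diameter $D$, outward normal $n$ and surface measure $\Sigma$. The incoming set is $\Gamma^-=\{(z,v)\in\bO\times\R^3\mid n(z)\cdot v<0\}$, and $L$ is the linearized collision operator.

Under positive Gaussian curvature, spatial Sobolev regularity of every order below one was proved in \cite{CCHS}, and $H^1$ regularity in small domains in \cite{CCHKS}. Our starting point is the work of Chen, Hsia, Kawagoe and Su \cite{CHKS} on \emph{small} convex $C^2$ domains. They proved that $f\in W^{1,p}$ if and only if the freely transported data are in $W^{1,p}$. Their range is $p<2$ in general and $p<3$ under positive Gaussian curvature. For hard spheres they also gave a solution outside $W^{1,2}$ in a domain with a flat face, and one outside $W^{1,3}$ in a ball. Chen, Hsia and Kawagoe \cite{CHK} later removed the smallness of the domain and treated the weakly nonlinear equation. They assume positive Gaussian curvature and pointwise bounds on the derivatives of the data. Estimates in $W^{1,p}$ with $p<3$ are also known in strictly convex domains for diffuse reflection \cite{CK} and for the Vlasov--Poisson--Boltzmann system \cite{CJ}. These results leave open large domains without positive curvature and, for $p\ge2$, the geometries between a flat face and positive curvature.

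We write $\jp v=1+|v|$ and $\hat v=v/|v|$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\Om$, $L$ and the exponents. Our first hypothesis consists of the estimates used in \cite{CHKS}.

\begin{assumptionA}
We have $L=-\nu+K$ with $Kh(v)=\int_{\R^3}k(v,w)h(w)\,dw$. The function $\nu$ is Lipschitz, and $0<\nu_0\le\nu(v)\le\nu_1\jp v$. Off the diagonal, $k$ is continuous and is $C^1$ in $v$. For some $0<\rho<1$,
\[
|k(v,w)|\lesssim\frac{E_\rho(v,w)}{|v-w|},\qquad
|\nabla_vk(v,w)|\lesssim\frac{\jp v\,E_\rho(v,w)}{|v-w|^2},
\]
where $E_\rho(v,w)=\exp\bigl[-\frac{1-\rho}4\bigl(|v-w|^2+\frac{(|v|^2-|w|^2)^2}{|v-w|^2}\bigr)\bigr]$.
\end{assumptionA}

These estimates carry no information on the sign of $L$. We add two structural properties.

\begin{assumptionB}
\textup{(B1)} $k(v,w)=k(w,v)$, and $\int hLh\,dv\le0$ whenever $\int\nu h^2dv<\infty$.
\textup{(B2)} $k(0,\cdot)$ does not vanish identically on any open cone with vertex $0$.
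\end{assumptionB}

\begin{remark}\label{rem:B}
Linearized Boltzmann operators with angular cutoff satisfy Assumption B. Property (B1) is the linearized $H$-theorem. For (B2), the function $k(0,\cdot)$ is radial, and $\int k(0,w)e^{-|w|^2/2}dw=\nu(0)>0$. We use (B2) only for necessity. We use (B1) only for uniqueness, where it can be replaced by smallness of $D$.
\end{remark}

Let $\tau(x,v)=\inf\{t>0\mid x-tv\notin\Om\}$ and $q(x,v)=x-\tau(x,v)v$, and put
\[
Jg=e^{-\nu\tau}g(q,v),\qquad
S_\Om h(x,v)=\int_0^{\tau(x,v)}e^{-\nu t}h(x-tv,v)\,dt,\qquad T=S_\Om K.
\]
A solution of \eqref{BVP} is a solution of
\begin{equation}\label{IE}
f=Jg+Tf.
\end{equation}

Fix $0\le\alpha<(1-\rho)/2$ and let $m(v)=e^{\alpha|v|^2}$. For $1\le p<\infty$ and a space $E$ of functions of $x$, let $\Lp(E)$ be the space with norm $(\int\|h(\cdot,v)\|_E^p\,m^p\,dv)^{1/p}$. We set
\[
\Lp=\Lp(L^p(\Om)),\quad X=\Lp(L^\infty(\Om)),\quad V=\Lp(W^{1,p}(\Om)),
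\]
and $\Wp=\{h\in V\mid\nabla_vh\in\Lp\}$. By Lemma \ref{lem:solv} below, \eqref{IE} has exactly one solution $f\in\Lp$ whenever $Jg\in\Lp$. The property studied in \cite{CHKS} is
\begin{equation}\tag{$R_p$}
\text{for every $g$ with $Jg\in\Lp$:}\qquad f\in\Wp\iff Jg\in\Wp .
\end{equation}

For $z\in\bO$, let $N(z,v)=|n(z)\cdot\hat v|$, and let $\ell(z,v)$ be the length of the chord $\Om\cap(z+\R v)$. The geometry enters through
\begin{equation}\label{Lambda}
\Lambda_p(z)=\int_{\{\omega\in S^2\,\mid\, n(z)\cdot\omega<0\}}\frac{\ell(z,\omega)}{N(z,\omega)^{p-1}}\,d\omega
=\int_\Om\frac{|x-z|^{p-3}}{[n(z)\cdot(z-x)]^{p-1}}\,dx .
\end{equation}
The two expressions agree by polar coordinates about $z$.

\begin{theorem}\label{thm:main}
Let Assumptions A and B hold, and let $\Om$ be a bounded convex domain of any size.
\begin{enumerate}
\item[(i)] If $1\le p<2$, then $(R_p)$ holds. No smoothness of $\bO$ is needed.
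\item[(ii)] If $2<p<\infty$ and $\bO$ is $C^2$, then $(R_p)$ holds if and only if $\Lambda_p\in L^1(\bO)$.
\item[(iii)] If $\bO$ is $C^{2,\theta}$ for some $0<\theta<1$, then $(R_2)$ holds if and only if
\begin{equation}\label{trace}
\int_{\bO}\Lambda_2\,\varphi^2\,d\Sigma\lesssim\|\varphi\|_{H^1(\bO)}^2\qquad\text{for all }\varphi\in H^1(\bO).
\end{equation}
If $\bO$ is only $C^2$, then \eqref{trace} is necessary for $(R_2)$, and it is sufficient that $\Lambda_2\in L^s(\bO)$ for some $s>1$.
\end{enumerate}
\end{theorem}

The function $\Lambda_p$ is bounded for $p<2$, and $W^{1,p}(\bO)\subset L^\infty(\bO)$ for $p>2$. So for $C^{2,\theta}$ boundaries the theorem says, for every $1\le p<\infty$,
\[
(R_p)\iff W^{1,p}(\bO)\subset L^p(\Lambda_p\,d\Sigma).
\]
For bounded data there is one criterion for all exponents and all convex domains.

\begin{theorem}\label{thm:bdd}
Let Assumptions A and B hold, let $\Om$ be any bounded convex domain, and let $1\le p<\infty$. The following are equivalent.
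\begin{enumerate}
\item[(a)] $\Lambda_p\in L^1(\bO)$.
\item[(b)] For every $g$ with $Jg\in X$, we have $f\in\Wp$ if and only if $Jg\in\Wp$.
\item[(c)] $f\in\Wp$ whenever $g$ is the restriction of a function in $C_c^\infty(\R^3\times\R^3)$.
\end{enumerate}
If \textup{(a)} fails, there is a $g$ as in \textup{(c)} such that $Jg$ is Lipschitz with bounded support and $f\notin\Wp$.
\end{theorem}

In the last statement the singularity is produced by collisions alone. In the counterexamples of \cite{CHKS}, the function $Jg$ is itself outside the critical space.

Define the critical exponent $p_*(\Om)=\sup\{p\mid\Lambda_p\in L^1(\bO)\}$.

\begin{theorem}\label{thm:geo}
Under the same assumptions, the following statements hold.
\begin{enumerate}
\item[(i)] We always have $2\le p_*\le3$ and $\Lambda_3\notin L^1$. If $\bO$ is $C^2$, then $(R_p)$ holds for $p<p_*$ and fails for $p>p_*$.
\item[(ii)] If $\bO$ contains a planar disc, then $\Lambda_2\notin L^1$. If $\bO$ is $C^2$ with positive Gaussian curvature, then $p_*=3$. If $\bO$ is real analytic, then $p_*>2$.
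\item[(iii)] For $\mu\ge2$ and $\Om=\{(x_1^2+x_2^2)^{\mu/2}+x_3^2<1\}$, property $(R_p)$ holds if and only if
\[
p<\min\Bigl\{3,\ 2+\frac3{\mu-1}\Bigr\}.
\]
\item[(iv)] There is a strictly convex $C^\infty$ domain with $\Lambda_2\in L^1$ for which $(R_2)$ fails.
\end{enumerate}
\end{theorem}

Thus every number in $[2,3]$ is a critical exponent, and the $H^1$ theory holds in every analytic convex domain. For $2<\mu\le4$ the full range $p<3$ is reached although the curvature vanishes at two points. Part (iv) shows that Theorem \ref{thm:main} (ii) is false at $p=2$. By Remark \ref{rem:B}, the existence and regularity statements of \cite{CHKS} are special cases. We treat only the linear problem, and we do not know whether \eqref{trace} implies $(R_2)$ when $\bO$ is merely $C^2$.

We now outline the proofs. In a large domain the series $\sum T^iJg$ is not available. As in \cite{CHK}, where the idea is credited to Cercignani and Palczewski, we use the Fredholm alternative for power compact operators.

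\begin{lemma}\label{lem:solv}
For $0\le\lambda\le1$ and $1\le p<\infty$, the operator $I-\lambda T$ is invertible on $\Lp$ and on $X$, uniformly in $\lambda$. The inverses agree on the intersection of any two of these spaces.
\end{lemma}

Differentiating $S_\Om\phi$ produces the boundary term
\[
B\phi(x,v)=e^{-\nu\tau}\,\frac{n(q)}{n(q)\cdot v}\,\phi(q,v),
\]
where boundary values are traces in $x$. We measure this term by the seminorm
\[
[\phi]_p^p=\int_{\Gamma^-}\frac{\ell(z,v)}{N(z,v)^{p-1}|v|^p}\,|m(v)\phi(z,v)|^p\,d\Sigma\,dv .
\]

\begin{lemma}\label{lem:diff}
For $h\in V$ we have $\nabla_xTh=T\nabla_xh+BKh$ in the sense of distributions. Moreover,
\[
\|BKh\|_{\Lp}\lesssim[Kh]_p,\qquad \|Th\|_{\Wp}\lesssim\|h\|_V+[Kh]_p .
\]
\end{lemma}

In \cite{CHKS} the boundary term is controlled by the trace theorem, which suffices when $\Lambda_p$ is bounded. If $\Lambda_p$ is only integrable, we need sup bounds in $x$ instead.

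\begin{lemma}\label{lem:bdd}
If $\Lambda_p\in L^1(\bO)$, then $T$ maps $V\cap X$ into $\Wp$, and $I-T$ is an isomorphism of $V\cap X$.
\end{lemma}

For $p<3$, functions in $W^{1,p}(\Om)$ need not be bounded. However, $Jg$ varies only by a known exponential factor along chords. Its value at a boundary point is therefore comparable to its average over a segment, and $W^{1,p}(\R^3)$ has traces on lines for $p>2$. This observation, together with a logarithmic substitute at $p=2$, gives the main estimate.

\begin{lemma}\label{lem:free}
Let $\bO$ be $C^2$, and assume one of the following:
\begin{enumerate}
\item[(H1)] $2<p<3$ and $\Lambda_p\in L^1(\bO)$;
\item[(H2)] $p=2$ and $\Lambda_2\in L^s(\bO)$ for some $s>1$;
\item[(H3)] $p=2$, $\bO$ is $C^{2,\theta}$, and \eqref{trace} holds.
\end{enumerate}
Then $[Kh]_p\lesssim\|h\|_V$ for all $h\in V$ satisfying $v\cdot\nabla_xh+\nu h=0$ in $\Om\times\R^3$.
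\end{lemma}

Section \ref{sec:pre} contains the kernel estimates and the proof of Lemma \ref{lem:solv}. Section \ref{sec:general} proves Lemmas \ref{lem:diff} and \ref{lem:bdd}, and with them all positive results that need no smoothness of $\bO$. Section \ref{sec:smooth} proves Lemma \ref{lem:free} and the remaining positive results. Necessity is shown in Section \ref{sec:counter}, and Theorem \ref{thm:geo} in Section \ref{sec:geo}.

\section{Preliminaries}\label{sec:pre}

The letter $c$ denotes positive constants that may change from line to line. For fixed $v\ne0$ we use the change of variables
\begin{equation}\label{cov}
x=z+tv,\quad n(z)\cdot v<0,\quad 0<t<\ell(z,v)/|v|,\qquad dx=|n(z)\cdot v|\,dt\,d\Sigma(z).
\end{equation}
On a hemisphere, $d\omega=dN\,d\vartheta$, where $\vartheta$ is the azimuth. Hence $\Lambda_p\le2\pi D/(2-p)$ for $p<2$.

If $\Om$ contains a ball of radius $r$ tangent at $z$, then $\ell\ge2rN$, and so $\Lambda_3(z)=\infty$. By Alexandrov's theorem on the second differentiability of convex functions, such a ball exists at almost every $z$. Since $\Lambda_p$ increases with $p$,
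\begin{equation}\label{p3}
\Lambda_p\in L^1(\bO)\ \Longrightarrow\ p<3 .
\end{equation}
If $\bO$ is $C^2$, the radius is uniform, and $\ell\gtrsim N$.

For $a,b\ge0$ with $a+b<d$, the inequality $|x|^{-a}|x-y|^{-b}\le|x|^{-a-b}+|x-y|^{-a-b}$ gives
\begin{equation}\label{elem}
\sup_{y\in\R^d}\int_{\R^d}|x|^{-a}|x-y|^{-b}e^{-c|x-y|^2}dx<\infty .
\end{equation}

\begin{lemma}\label{lem:k}
Put $u=w-v$ and $\mathcal E(v,u)=e^{-c|u|^2-c(v\cdot\hat u)^2}$, with $c$ small. Then
\begin{equation}\label{kbound}
\frac{m(v)}{m(w)}|k(v,w)|\lesssim\frac{\mathcal E(v,u)}{|u|},\qquad
\frac{m(v)}{m(w)}|\nabla_vk(v,w)|\lesssim\frac{\jp v\,\mathcal E(v,u)}{|u|^2}.
\end{equation}
The operators $K$ and $\nabla_vK$ are bounded on $\Lp$, and $K$ is bounded on $V$ and on $\Lp(L^r)$ for $1\le r\le\infty$.
\end{lemma}

\begin{proof}
Let $s=(|w|^2-|v|^2)/|u|=2v\cdot\hat u+|u|$. Then $m(v)/m(w)=e^{-\alpha|u|s}\le e^{\alpha(|u|^2+s^2)/2}$. Since $\alpha/2<(1-\rho)/4$ and $|u|^2+s^2\gtrsim|u|^2+(v\cdot\hat u)^2$, we obtain \eqref{kbound}. The first kernel is dominated by the integrable convolution kernel $\kappa(u)=|u|^{-1}e^{-c|u|^2}$, which gives the claims on $K$.

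For the second kernel, $\int_{S^2}e^{-c(v\cdot\sigma)^2}d\sigma\lesssim\jp v^{-1}$, so its integral in $w$ is bounded. Its integral in $v$ is bounded for the same reason, because $\jp v\le\jp w\jp u$ and $(w\cdot\hat u)^2\le2(v\cdot\hat u)^2+2|u|^2$. Schur's test applies.
\end{proof}

The next estimate will absorb a singularity at grazing velocities, uniformly at high speed.

\begin{lemma}\label{lem:graze}
Let $0\le\beta<1$. Uniformly in $v\in\R^3$ and $n\in S^2$, with $w=v+u$,
\[
\int_{\R^3}|u|^{-3/2}\,\mathcal E(v,u)\,|n\cdot\hat w|^{-\beta}\,(1+|w|^{-1})\,du\lesssim1 .
\]
\end{lemma}

\begin{proof}
We may assume $\beta>1/2$. Write $w=(w_n,w_t)\in\R\times\R^2$, with $w_n=n\cdot w$. The integrand is at most
\[
|w_n|^{-\beta}\bigl(\jp v\jp u+|w_t|^{\beta-1}\bigr)|w_t-v_t|^{-3/2}e^{-c|u|^2}.
\]
By \eqref{elem} in dimensions one and two, the integral is $\lesssim\jp v$. Likewise, the part $|u|\ge|v|/4$ is $\lesssim\jp ve^{-c|v|^2}$.

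It remains to treat $|v|\ge1$ and $|u|<|v|/4$, where $3|v|/4\le|w|\le5|v|/4$. If $|n\cdot\hat v|\ge1/2$, then $|n\cdot\hat w|\ge1/5$ and the claim is clear. Otherwise put $u=r\sigma$ with $\sigma\in S^2$. Since
\[
\int_0^\infty r^{1/2}e^{-cr^2}|n\cdot v+r\,n\cdot\sigma|^{-\beta}dr\lesssim|n\cdot\sigma|^{-\beta},
\]
the remaining part is $\lesssim|v|^\beta\int_{S^2}e^{-c(v\cdot\sigma)^2}|n\cdot\sigma|^{-\beta}d\sigma$.

On a circle $\hat v\cdot\sigma=t$ with $|t|\le1/2$, we have $n\cdot\sigma=a+b\cos\vartheta$ with $|a|\le1/4$ and $b\ge3/4$. So $|n\cdot\sigma|^{-\beta}$ has bounded integral over each such circle, and these circles contribute $O(|v|^{-1})$ to the integral over $S^2$. The rest of the sphere contributes $O(e^{-c|v|^2})$. The total is $\lesssim|v|^{\beta-1}\le1$.
\end{proof}

For functions on $\R^3\times\R^3$, let $\mathcal Sh=\int_0^\infty e^{-\nu t}h(x-tv,v)\,dt$. By convexity, $S_\Om h$ is the restriction to $\Om$ of $\mathcal S$ applied to the zero extension of $h$. The following lemma is a form of the double iteration of Vidav \cite{Vidav}; see also \cite{Guo}.

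\begin{lemma}\label{lem:smooth}
Let $1\le r\le s\le\infty$ and $1/r-1/s<1/3$. Then
\[
m(v)\|K\mathcal SKh(\cdot,v)\|_{L^s(\R^3)}\lesssim\int_{\R^3}e^{-c|v-v'|^2}m(v')\|h(\cdot,v')\|_{L^r(\R^3)}\,dv'.
\]
The same estimate holds for $KS_\Om K$ with norms on $\Om$.
\end{lemma}

\begin{proof}
Put $Q(w)=\kappa(v-w)\kappa(w-v')$. By \eqref{kbound},
\[
m(v)|K\mathcal SKh(x,v)|\lesssim\int_{\R^3}m(v')\int_0^\infty e^{-\nu_0t}\int_{\R^3}Q(w)|h(x-tw,v')|\,dw\,dt\,dv'.
\]
The inner integral is a convolution in $x$ with $t^{-3}Q(\cdot/t)$. Define $a$ by $1-1/a=1/r-1/s$, so that $a<3/2$. The $L^a$ norm of this kernel is $t^{-3(1-1/a)}\|Q\|_{L^a}$, and the power of $t$ is integrable at $0$. We have $|v-w|^2+|w-v'|^2\ge|v-v'|^2/2$ and $2a<3$. So the Cauchy--Schwarz inequality gives $\|Q\|_{L^a}\lesssim e^{-c|v-v'|^2}$. The claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:solv}]
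Since $\tau\le D/|v|$, Minkowski's inequality gives
\begin{equation}\label{Sdecay}
\|S_\Om h(\cdot,v)\|_{L^r(\Om)}\lesssim\jp v^{-1}\|h(\cdot,v)\|_{L^r(\Om)},\qquad1\le r\le\infty .
\end{equation}
In particular, $T$ is bounded on $\Lp$ and on $X$. Apply Lemma \ref{lem:smooth} four times, with $1/r$ decreasing from $1$ to $0$ in steps of $1/4$. This shows $|mT^8h|\lesssim\|h\|_{\Lp}$. By \eqref{Sdecay}, each further application of $T$ gains a factor $\jp v^{-1}$. Hence, for every $1\le p<\infty$,
\begin{equation}\label{T12}
T^{12}:\Lp\to Y:=\{h\mid\jp v^4mh\in L^\infty\}\quad\text{is bounded.}
\end{equation}
The space $Y$ embeds in $X$ and in $\Lp$ for every $p$.

Let $e_1,\dots,e_j$ be orthonormal in $L^2_\alpha$. Applying \eqref{T12} to a countable dense set of their unit linear combinations, we get $\sum_i|mT^{12}e_i|^2\lesssim\jp v^{-8}$ almost everywhere. So $T^{12}$ is Hilbert--Schmidt on $L^2_\alpha$. By the Fredholm alternative for power compact operators, $I-\lambda T$ is invertible there if it is injective.

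Suppose $h=\lambda Th$. Then $h\in Y$. Along almost every chord, $h$ vanishes at the entry point and satisfies $v\cdot\nabla_xh=(\lambda K-\nu)h$. Multiplying by $h$ and integrating, we obtain
\[
0\le\lambda\iint hLh\,dx\,dv-(1-\lambda)\iint\nu h^2\,dx\,dv .
\]
If $\lambda<1$, then (B1) gives $h=0$. If $\lambda=1$, then $\iint hLh=0$. The Cauchy--Schwarz inequality for the nonnegative symmetric form $-L$ then gives $Lh=0$. So $h$ is constant along chords, and again $h=0$. (For small $D$, injectivity follows instead from the bound $\|T\|_{L^2_\alpha\to L^2_\alpha}\lesssim D^{1/2}$ of \cite{CHKS}, whose constant does not depend on $\Om$.)

The inverse $\mathcal R_\lambda$ on $L^2_\alpha$ is continuous in $\lambda$, hence uniformly bounded. By \eqref{T12}, the operator
\[
\sum_{i=0}^{23}(\lambda T)^i+(\lambda T)^{12}\mathcal R_\lambda(\lambda T)^{12}
\]
is a uniformly bounded right inverse of $I-\lambda T$ on $\Lp$ and on $X$. The kernel of $I-\lambda T$ in these spaces lies in $Y\subset L^2_\alpha$, so it is trivial.
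\end{proof}

\section{Regularity on general convex domains}\label{sec:general}

In this section no smoothness of $\bO$ is assumed. The trace theorem is available because convex domains are Lipschitz.

\begin{proof}[Proof of Lemma \ref{lem:diff}]
Let $\phi=Kh$, which lies in $\Wp$ by Lemma \ref{lem:k}. For $\psi\in C_c^\infty(\Om\times\R^3)$, convexity gives
\[
\iint(S_\Om\phi)\,\psi\,dx\,dv=\int_0^\infty\!\!\int_{\R^3}\int_\Om e^{-\nu t}\phi(y,v)\,\psi(y+tv,v)\,dy\,dv\,dt .
\]
Replacing $\psi$ by $\nabla_x\psi$ or $\nabla_v\psi$ amounts to applying $\nabla_y$ or $\nabla_v-t\nabla_y$ to the function $\psi(y+tv,v)$. We integrate by parts. A point $z\in\bO$ contributes only if $n(z)\cdot v<0$, since otherwise the ray $z+tv$, $t>0$, misses $\Om$. Converting the boundary integrals by \eqref{cov}, we obtain
\begin{align*}
\nabla_xS_\Om\phi&=S_\Om\nabla_x\phi+B\phi,\\
\nabla_vS_\Om\phi&=S_\Om\nabla_v\phi-\int_0^\tau te^{-\nu t}(\phi\nabla\nu+\nabla_x\phi)(x-tv,v)\,dt-\tau B\phi .
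\end{align*}
The terms without $B$ are bounded in $\Lp$ by $C\|\phi\|_{\Wp}\lesssim\|h\|_V$. By \eqref{cov} again,
\begin{equation}\label{Bnorm}
\|(1+\tau)B\phi\|_{\Lp}^p=\int_{\Gamma^-}\frac{|m\phi|^p}{|n\cdot v|^{p-1}}\int_0^{\ell/|v|}(1+t)^pe^{-p\nu t}dt\,d\Sigma\,dv\lesssim[\phi]_p^p .\qedhere
\end{equation}
\end{proof}

We next estimate the seminorm. Part (i) below is essentially the boundary estimate of \cite[Section 3]{CHKS}.

\begin{lemma}\label{lem:semi}
\begin{enumerate}
\item[(i)] If $1\le p<2$ and $h\in V$, then $[Kh]_p^p\lesssim\int_{\R^3}\int_{\bO}|mh|^p\,d\Sigma\,dv$.
\item[(ii)] If $2\le p<3$, $0\le b<p-1$ and $h\in V$, then
\[
[Kh]_p^p\lesssim\int_{\R^3}\min\{1,|v|\}\int_{\bO}\Lambda_p(z)N(z,v)^b|mh(z,v)|^p\,d\Sigma\,dv .
\]
\item[(iii)] Let $2\le p<3$ and $\Lambda_p\in L^1$. If $h\in\Lp(L^4(\R^3))$ and $\phi=(K\mathcal SKh)|_\Om$ belongs to $V$, then $[\phi]_p\lesssim\|h\|_{\Lp(L^4(\R^3))}$.
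\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|mKh|^p\lesssim\kappa*|mh|^p$, with convolution in $v$. Split $v$ into its normal and tangential parts at $z$. Then
\[
\ell N^{1-p}|v|^{-p}\le D|v_n|^{1-p}|v|^{-1}\le D|v_n|^{-p/2}|v_t|^{-p/2}.
\]
Also $\kappa(v-w)\le|v_t-w_t|^{-1}e^{-c|v-w|^2}$. Since $p/2<1$, the integral in $v$ of the product of these two bounds is bounded uniformly in $w$, by \eqref{elem}.

(ii) Put $\epsilon=(3-p)/2$. We first claim that, for $H\ge0$, the bound
\begin{equation}\label{major}
|m\phi(z,v)|^p\lesssim\int_{\R^3}|v-w|^{-\epsilon}e^{-c|v-w|^2}H(z,w)\,dw
\end{equation}
implies $[\phi]_p^p\lesssim\int_{\bO}\Lambda_p\int H\,dw\,d\Sigma$. Indeed, write $v=r\omega$ and use $|v-w|\ge|r-|w||$. The integral in $\omega$ gives $\Lambda_p(z)$. The integral in $r$ is
\[
\int_0^\infty r^{2-p}\bigl|r-|w|\bigr|^{-\epsilon}e^{-c(r-|w|)^2}dr,
\]
which is bounded by \eqref{elem}, because $p-2+\epsilon<1$.

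Now let $\eta(z,w)=N(z,w)^b\min\{1,|w|\}$ and $p'=p/(p-1)$. Note that $(1-\epsilon/p)p'=3/2$. By \eqref{kbound} and H\"older's inequality, with $w=v+u$ and a smaller $c$,
\[
|mKh(z,v)|^p\lesssim\Bigl(\int|u|^{-3/2}\mathcal E\,\eta^{-\frac1{p-1}}du\Bigr)^{p-1}\int|u|^{-\epsilon}e^{-c|u|^2}\eta\,|mh(z,w)|^p\,du .
\]
The first factor is bounded by Lemma \ref{lem:graze} with $\beta=b/(p-1)$. So \eqref{major} holds with $H=\eta|mh|^p$.

(iii) The trace of a bounded $W^{1,p}$ function obeys the same bound as the function. By Lemma \ref{lem:smooth} with $(r,s)=(4,\infty)$ and H\"older's inequality, \eqref{major} therefore holds with $H(z,w)=m(w)^p\|h(\cdot,w)\|_{L^4}^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bdd}]
By \eqref{p3} we have $p<3$. Lemma \ref{lem:semi} (i), or (ii) with $b=0$, gives $[Kh]_p\lesssim\|h\|_X$ for $h\in V\cap X$. By Lemma \ref{lem:diff}, $T$ is bounded from $V\cap X$ to $\Wp\cap X$.

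Let $h\in V\cap X$, $0\le\lambda\le1$ and $F=(I-\lambda T)h$. Lemma \ref{lem:solv} gives $\|h\|_X\lesssim\|F\|_X$. We also have
\[
(I-\lambda T)\nabla_xh=\nabla_xF+\lambda BKh,
\]
so the same lemma gives $\|\nabla_xh\|_{\Lp}\lesssim\|\nabla_xF\|_{\Lp}+\|h\|_X$. Thus $\|h\|_{V\cap X}\lesssim\|(I-\lambda T)h\|_{V\cap X}$, uniformly in $\lambda$. By the method of continuity \cite[Theorem 5.2]{GT}, $I-T$ is onto.
\end{proof}

We shall use this lemma in the following form:
\begin{equation}\label{use}
F\in\Wp\cap X\ \Longrightarrow\ (I-T)^{-1}F=F+T(I-T)^{-1}F\in\Wp .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Lemma \ref{lem:diff}, Lemma \ref{lem:semi} (i) and the trace theorem, $T$ is bounded on $\Wp$. So $f\in\Wp$ implies $Jg=f-Tf\in\Wp$. Conversely, let $Jg\in\Wp$. Then $T^{12}Jg\in\Wp\cap X$ by \eqref{T12}. Hence, by \eqref{use},
\[
f=\sum_{i=0}^{11}T^iJg+(I-T)^{-1}T^{12}Jg\in\Wp .\qedhere
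\]
\end{proof}

\begin{proof}[Proof that (a) implies (b) and (c) in Theorem \ref{thm:bdd}]
Let $Jg\in X$, so that $f\in X$. If $Jg\in\Wp$, then $f\in\Wp$ by \eqref{use}. If $f\in\Wp$, then $Tf\in\Wp$ by Lemma \ref{lem:bdd}, and so $Jg\in\Wp$. This proves (b).

For (c) it suffices to show that $Jg\in\Wp$. The function $\tau$ is locally Lipschitz on $\Om\times(\R^3\setminus\{0\})$, and almost everywhere
\begin{equation}\label{dtau}
\nabla_x\tau=\frac{n(q)}{n(q)\cdot v},\qquad\nabla_v\tau=-\tau\nabla_x\tau .
\end{equation}
Let $\chi_0(v)$ be the indicator of a ball containing the velocity support of $g$. The chain rule gives $|\nabla_{x,v}Jg|\lesssim\chi_0+(1+\tau)|B\chi_0|$. The set $\{v=0\}$ has codimension three and is removable. Finally, $[\chi_0]_p^p\lesssim\|\Lambda_p\|_{L^1}$ because $p<3$, and \eqref{Bnorm} applies.
\end{proof}

\section{Regularity for $2\le p<3$ on convex domains with $C^2$ boundary}\label{sec:smooth}

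Fix $v\ne0$, and let $u\in W^{1,p}(\Om)$ satisfy $v\cdot\nabla u+\nu(v)u=0$. Put
\[
R=\min\{1,|v|\},\qquad\ell_R(z)=\min\{\ell(z,v),R\},\qquad N(z)=N(z,v).
\]
All constants in this section are independent of $v$. Since $\ell\gtrsim N$, we have $\ell_R\gtrsim RN$. By Lemma \ref{lem:semi} (ii), Lemma \ref{lem:free} follows once we find $0\le b<p-1$ such that
\begin{equation}\label{star}
R\int_{\bO}\Lambda_pN^b|u|^p\,d\Sigma\lesssim\|u\|_{W^{1,p}(\Om)}^p .
\end{equation}

For $z$ with $N(z)>0$, let $\omega=\pm\hat v$ be the direction pointing into $\Om$. For almost every such $z$, the trace $u(z)$ is the limit of $u$ along the chord, and $u(z+s\omega)=e^{\mp s\nu/|v|}u(z)$. Since $R\nu/|v|\le2\nu_1$,
\begin{equation}\label{chord}
|u(z)|\lesssim|u(z+s\omega)|\qquad\text{for a.e. }0<s<\ell_R(z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:free} under (H1)]
Extend $u$ to $W^{1,p}(\R^3)$. Since $p>2$, Morrey's inequality applies on almost every plane orthogonal to $v$. Integrating over these planes, we see that the integral of $|u|^p$ over almost every line parallel to $v$ is $\lesssim\|u\|^p_{W^{1,p}(\Om)}$. By \eqref{chord},
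\[
RN(z)|u(z)|^p\lesssim\ell_R(z)|u(z)|^p\lesssim\|u\|^p_{W^{1,p}(\Om)}
\]
for almost every $z$ with $N(z)>0$. This gives \eqref{star} with $b=1$, and $1<p-1$.
\end{proof}

At $p=2$ there is no trace on lines. We use the following estimate instead.

\begin{lemma}\label{lem:log}
Let $p=2$, and let $W\ge0$ satisfy $\int_{\bO}W\varphi^2d\Sigma\lesssim\|\varphi\|^2_{H^1(\bO)}$ for all $\varphi\in H^1(\bO)$. Then, for every $\epsilon>0$,
\[
\int_{\bO}W\ell_RN^\epsilon u^2\,d\Sigma\lesssim\|u\|_{H^1(\Om)}^2 .
\]
\end{lemma}

\begin{proof}
We first show that the kernel $G(z,z')=\log(eD/|z-z'|)$ defines a bounded operator on $L^2(Wd\Sigma)$. The single layer operator
\[
\mathcal V\psi(z)=\int_{\bO}|z-\zeta|^{-1}\psi(\zeta)\,d\Sigma(\zeta)
\]
is bounded from $L^2(\bO)$ to $H^1(\bO)$ \cite{Ver}, hence to $L^2(Wd\Sigma)$. So $\mathcal V\mathcal V^*$ is bounded on $L^2(Wd\Sigma)$. Its kernel is at least $\int_{\bO}(|z-\zeta|+|z-z'|)^{-2}d\Sigma(\zeta)$. This is $\gtrsim G(z,z')$, because $\Sigma(\{|\zeta-z|<r\})\gtrsim r^2$ for $r\le D$.

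Now fix $\omega=\pm\hat v$ and work on $\{z\in\bO\mid n(z)\cdot\omega<0\}$. Put $F=|u|+|\nabla u|$. In a convex domain, $|u(x)|\lesssim\int_\Om F(y)|x-y|^{-2}dy$ almost everywhere \cite[Lemma 7.16]{GT}. Averaging \eqref{chord} in $s$ gives
\[
\ell_R^{1/2}N^{\epsilon/2}|u(z)|\lesssim\mathcal AF(z):=\frac{N^{\epsilon/2}}{\ell_R^{1/2}}\int_0^{\ell_R}\!\!\int_\Om\frac{F(y)}{|z+s\omega-y|^2}\,dy\,ds .
\]
It suffices to bound $\mathcal A\mathcal A^*$ on $L^2(Wd\Sigma)$. Let primes denote values at $z'$, and let $\delta$ be the distance between the lines $z+\R\omega$ and $z'+\R\omega$. We have $\int_{\R^3}|x-y|^{-2}|x'-y|^{-2}dy=C|x-x'|^{-1}$. So the kernel of $\mathcal A\mathcal A^*$ is at most a constant times
\[
\frac{(NN')^{\epsilon/2}}{(\ell_R\ell_R')^{1/2}}\int_0^{\ell_R}\!\!\int_0^{\ell_R'}\frac{ds'\,ds}{|z-z'+(s-s')\omega|}\lesssim(NN')^{\epsilon/2}\log\frac{eD}\delta .
\]
Here we integrated first over the longer interval and used $\min\{\ell_R,\ell_R'\}\le(\ell_R\ell_R')^{1/2}$.

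Write $z'-z=y+t\omega$, with $y\perp\omega$ and $|y|=\delta$. If $t\le0$, the inequality $n(z)\cdot(z'-z)\le0$ gives $|t|N\le\sqrt{1-N^2}\,\delta$, that is, $N|z-z'|\le\delta$. If $t\ge0$, we exchange $z$ and $z'$. Thus $\delta\ge\min\{N,N'\}|z-z'|$. The factor $(NN')^{\epsilon/2}$ absorbs $\log(1/\min\{N,N'\})$, so the kernel is $\lesssim G(z,z')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free} under (H2)]
Choose $b<1$ close to $1$ and $\epsilon>0$ small, so that $a:=(1+\epsilon)/b<s$. The weight $W=\Lambda_2^a$ lies in $L^{s/a}(\bO)$, and $H^1(\bO)\subset L^r(\bO)$ for all $r<\infty$. So Lemma \ref{lem:log} applies to $W$. At each $z$, either $\Lambda_2N^b\le1$, or
\[
R\Lambda_2N^b\le R(\Lambda_2N^b)^a=RWN^{1+\epsilon}\lesssim W\ell_RN^\epsilon .
\]
The trace theorem and Lemma \ref{lem:log} now give \eqref{star}.
\end{proof}

Under (H3) we have no extra integrability to spend. Instead, we use that the boundary is very flat wherever $\Lambda_2$ is large.

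\begin{lemma}\label{lem:dich}
Let $\bO$ be $C^{2,\theta}$. There are $c_1,C_1>0$ such that, for every $z\in\bO$ and every inward direction $\omega$,
\[
\ell(z,\omega)\ge c_1N(z,\omega)^{1/(1+\theta)}\qquad\text{or}\qquad\Lambda_2(z)\le C_1\log\frac e{N(z,\omega)} .
\]
\end{lemma}

\begin{proof}
In a neighborhood of $z$ of uniform size, $\bO$ is the graph over its tangent plane of a function $\frac12A\xi\cdot\xi+O(|\xi|^{2+\theta})$, with $A\ge0$. Let $\kappa_1$ be the largest eigenvalue of $A$. The point $z+t\omega$ has height $tN$ over the plane. For a suitable origin of the azimuth $\vartheta$, the tangential part $\omega'$ of $\omega$ satisfies $A\omega'\cdot\omega'\ge\kappa_1(1-N^2)\sin^2\vartheta$.

Let $N$ be small, and suppose that $\ell\ge N^{1/2}$. Then $z+N^{1/2}\omega\in\overline\Om$, so
\[
N^{3/2}\ge\tfrac12\kappa_1N(1-N^2)\sin^2\vartheta-CN^{1+\theta/2}.
\]
This forces $\kappa_1\sin^2\vartheta\lesssim N^{\theta/2}$. Consequently,
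\[
\int_0^{2\pi}\ell\,d\vartheta\lesssim N^{1/2}+\min\{1,\kappa_1^{-1/2}N^{\theta/4}\}.
\]
Integrating against $dN/N$, we obtain $\Lambda_2(z)\lesssim1+\log^+(1/\kappa_1)$.

Now suppose that $\ell(z,\omega)<c_1N^{1/(1+\theta)}$, with $c_1\le1$ small. The other end of the chord lies on the graph, so
\[
N\le\tfrac12\kappa_1\ell+C\ell^{1+\theta}\le\tfrac12\kappa_1+\tfrac12N .
\]
Hence $\kappa_1\ge N$, and the second alternative holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free} under (H3)]
Choose $1/(1+\theta)<b<1$, and put $\epsilon=b-1/(1+\theta)$. By Lemma \ref{lem:dich},
\[
R\Lambda_2N^b\lesssim\Lambda_2\ell_RN^\epsilon+1 .
\]
Lemma \ref{lem:log} with $W=\Lambda_2$ and the trace theorem give \eqref{star}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main} (ii) and (iii)]
By \eqref{p3}, one of (H1)--(H3) holds. In each case $\Lambda_p\in L^1$; under (H3), take $\varphi=1$ in \eqref{trace}. Since $2\le p<3$, we have $W^{1,p}\subset L^4$ both on $\Om$ and on $\R^3$.

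Let $Jg\in\Wp$. Lemmas \ref{lem:free} and \ref{lem:diff} give $TJg\in\Wp$. Lemma \ref{lem:semi} (iii), applied to the zero extension of $Jg$, gives $[KTJg]_p<\infty$. So $T^2Jg\in\Wp$. Also $T^2Jg\in X$, by Lemma \ref{lem:smooth}. Hence, by \eqref{use},
\[
f=Jg+TJg+(I-T)^{-1}T^2Jg\in\Wp .
\]

Conversely, let $f\in\Wp$. Extend it in $x$ to $\tilde f\in\Lp(W^{1,p}(\R^3))$, and put $h_0=(\mathcal SK\tilde f)|_\Om$. On the whole space $\mathcal S$ and $K$ commute with $\nabla_x$, so $h_0\in V$. Moreover, $(v\cdot\nabla_x+\nu)(f-h_0)=0$ in $\Om$. Lemma \ref{lem:free} gives $[K(f-h_0)]_p<\infty$, and Lemma \ref{lem:semi} (iii) gives $[Kh_0]_p<\infty$. Therefore $Tf\in\Wp$, and $Jg=f-Tf\in\Wp$.
\end{proof}

\section{Construction of counterexamples}\label{sec:counter}

As in \cite{CHKS}, we take data of product form and look at small velocities. Our data vanish near grazing directions. A small support plays the role of the small domain.

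Fix $z_0\in\bO$ and a ball in $\Om$ with center $x_0$ and radius $r_0$. By convexity, $n(z)\cdot(x_0-z)\le-r_0$. So there are a neighborhood $U$ of $z_0$ in $\bO$ and an open cone $\mathcal C$ around $x_0-z_0$ such that
\[
n(z)\cdot v\le-c|v|\qquad\text{for a.e. }z\in U\text{ and all }v\in\mathcal C .
\]
By (B2) there is $\chi\in C_c^\infty(\mathcal C)$ with $K\chi(0)=2$. By continuity, $K\chi(v)\ge1$ for $|v|\le r_1$, for some $r_1>0$. We take
\[
g(z,v)=\varphi(z)\chi(v),\qquad\supp\varphi\subset U,
\]
where $\varphi$ is one of the following two kinds.
\begin{itemize}
\item $\varphi$ is the restriction of a function in $C_c^\infty(\R^3)$. By \eqref{dtau}, the derivatives of $\tau$ and $q$ are bounded where $q\in U$ and $v\in\supp\chi$. So $Jg$ is Lipschitz, with bounded support.
\item $\bO$ is $C^2$, $p=2$ and $\varphi\in H^1(\bO)$. The same bounds, \eqref{cov} and density give $\|Jg\|_{W^{1,2}_\alpha}\lesssim\|\varphi\|_{H^1(\bO)}$.
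\end{itemize}

\begin{lemma}\label{lem:nec}
There is a constant $C_0$, independent of $\varphi$, such that $f\in\Wp$ implies
\[
\int_U\Lambda_p\,\bigl(|\varphi|-C_0\|\varphi\|_{L^4(\bO)}\bigr)_+^p\,d\Sigma<\infty .
\]
\end{lemma}

\begin{proof}
We have $Kf-KJg=KS_\Om Kf$. By Lemma \ref{lem:smooth}, Lemma \ref{lem:solv} and \eqref{cov},
\[
\|Kf-KJg\|_{L^\infty}\lesssim\|f\|_{L^4_\alpha}\lesssim\|Jg\|_{L^4_\alpha}\lesssim\|\varphi\|_{L^4(\bO)} .
\]
The function $Jg$ vanishes for $v\notin\supp\chi$, and every $v\in\supp\chi$ is incoming on $U$. Hence the trace of $KJg$ on $U$ is $\varphi(z)K\chi(v)$. It follows that
\[
|Kf(z,v)|\ge|\varphi(z)|-C_0\|\varphi\|_{L^4(\bO)}\qquad\text{for a.e. }z\in U,\ |v|\le r_1 .
\]
By Lemma \ref{lem:diff}, $BKf=\nabla_xf-\nabla_xJg-T\nabla_xf$, which lies in $\Lp$. For $r_1/2<|v|<r_1$ we have $\int_0^{\ell/|v|}e^{-p\nu t}dt\gtrsim\ell$. So \eqref{cov} gives
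\[
\infty>\|BKf\|_{\Lp}^p\gtrsim\int_U\int_{\substack{r_1/2<|v|<r_1\\ n\cdot v<0}}\ell N^{1-p}|Kf(z,v)|^p\,dv\,d\Sigma .
\]
Inserting the lower bound on $|Kf|$ proves the lemma.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:bdd}]
Suppose that $\Lambda_p\notin L^1(\bO)$. By compactness there is a point $z_0$ such that $\Lambda_p$ is integrable on no neighborhood of $z_0$. Take a smooth $0\le\varphi\le1$ that equals $1$ near $z_0$, with support so small that $C_0\|\varphi\|_{L^4}\le1/2$. Then $Jg$ is Lipschitz with bounded support, and $f\notin\Wp$ by Lemma \ref{lem:nec}. So (b), (c) and $(R_p)$ all fail. This completes the proofs of Theorem \ref{thm:bdd} and of Theorem \ref{thm:main} (ii).

Finally, let $\bO$ be $C^2$ and assume $(R_2)$. We have just seen that $\Lambda_2\in L^1$. Lemma \ref{lem:nec} therefore gives $\int\Lambda_2\varphi^2d\Sigma<\infty$ for every $\varphi\in H^1(\bO)$ supported in one of the sets $U$. By a partition of unity, $H^1(\bO)\subset L^2(\Lambda_2d\Sigma)$. The closed graph theorem gives \eqref{trace}.
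\end{proof}

\section{The critical exponent}\label{sec:geo}

\begin{proof}[Proof of Theorem \ref{thm:geo} (i) and (ii)]
The bounds on $p_*$ and the divergence at $p=3$ were shown in Section \ref{sec:pre}. For $p>2$, H\"older's inequality gives $\Lambda_2^{p-1}\lesssim\Lambda_p$. So (H2) holds if $p_*>2$, and (i) follows from Theorem \ref{thm:main}.

If $\bO$ contains a planar disc, then $\Om$ contains the interior of the convex hull of that disc and a ball. On a smaller concentric disc we thus have $\ell\ge c$ for all inward directions, and $\Lambda_2=\infty$ there.

Under positive Gaussian curvature, $\ell\lesssim N$ by \cite[Proposition 5.9]{CCHS}. So $\Lambda_p$ is bounded for $p<3$.

A compact analytic surface contains no segment, since it would then contain the whole line. Hence, if $\bO$ is analytic, the analytic function $n(z)\cdot(z-z')$ on $\bO\times\bO$ vanishes only on the diagonal. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, it is $\gtrsim|z-z'|^\mu$ for some $\mu\ge2$. Taking $z'$ to be the other end of a chord, we get $N\gtrsim\ell^{\mu-1}$. So $\Lambda_p$ is bounded for $p<2+1/(\mu-1)$.
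\end{proof}

The remaining examples have the form
\[
\Om=\{\Phi<1\},\qquad\Phi(x)=P(|x'|)+x_3^2,\qquad x'=(x_1,x_2).
\]
We assume that $P(0)=0$ and that $x'\mapsto P(|x'|)$ is convex and $C^2$. We also assume that its Hessian is at least $\varkappa(|x'|)I$ on $\Om$, where $\varkappa:[0,\infty)\to[0,1]$ is nondecreasing and positive on $(0,\infty)$.

\begin{lemma}\label{lem:rev}
Let $z\in\bO$ and $r=|z'|$. There are $c,s_0>0$ such that
\begin{align}
\Lambda_p(z)&\lesssim\int_0^D\int_{ct\varkappa((r+t)/32)}^1N^{1-p}\,dN\,dt,\label{up}\\
\Lambda_p(z)&\gtrsim\int_{2r}^{s_0}\int_{P'(s)}^1N^{1-p}\,dN\,ds\qquad\text{if }2r<s_0.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula along a chord gives
\[
|\nabla\Phi(z)|\,N\ell=\int_0^\ell(\ell-t)\,\nabla^2\Phi(z+t\omega)\omega\cdot\omega\,dt,
\]
and the quadratic form is at least $\varkappa(|z'+t\omega'|)|\omega'|^2+2\omega_3^2$. If $|\omega'|\le1/2$, this is at least $1$.

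If $|\omega'|>1/2$, then $|z'+t\omega'|\ge(r+\ell)/32$ on a subset of $(0,\ell/2)$ of measure at least $\ell/4$. This is clear for $\ell\le r$. For $\ell>r$, the set where $|z'+t\omega'|<\ell/16$ is an interval of length at most $\ell/4$.

In both cases $N\ge c\ell\varkappa((r+\ell)/32)$. We obtain \eqref{up} from $\Lambda_p=\int_0^D\int_{\{\ell>t\}}N^{1-p}\,d\omega\,dt$.

For \eqref{low} we may assume $z_3<0$. Choose $s_0<1$ with $P'(s_0)\le1/2$, and consider the points
\[
x=(x',-1+\eta),\qquad s=|x'|\in(2r,s_0),\qquad sP'(s)<\eta<s .
\]
They lie in $\Om$, because $P(s)\le sP'(s)<\eta<1$. We have $0\le z_3+1\le P(r)\le\eta$, and the horizontal part of $n(z)$ has length at most $P'(r)$. Hence $s/2\le|x-z|\le3s$ and $n(z)\cdot(z-x)\le3\eta$. The second formula in \eqref{Lambda} gives
\[
\Lambda_p(z)\gtrsim\int_{2r}^{s_0}s^{p-2}\int_{sP'(s)}^s\eta^{1-p}\,d\eta\,ds,
\]
which is \eqref{low} after the substitution $\eta=sN$.
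\end{proof}

For $p<3$, \eqref{up} shows that $\Lambda_p$ is bounded away from the poles $(0,0,\pm1)$. Near the poles, $d\Sigma$ is comparable to $r\,dr\,d\vartheta$.

\begin{proof}[Proof of Theorem \ref{thm:geo} (iii)]
Take $P=r^\mu$ and $\varkappa=\min\{1,r^{\mu-2}\}$. By part (i), it suffices to decide when $\Lambda_p\in L^1$ for $2<p<3$. The estimate \eqref{up} gives
\[
\int_{\bO}\Lambda_p\,d\Sigma\lesssim1+\int_0^1\!\!\int_0^Dt^{2-p}(r+t)^{-(\mu-2)(p-2)}\,r\,dt\,dr .
\]
Polar coordinates in $(r,t)$ show that this is finite if $(\mu-1)(p-2)<3$. The estimate \eqref{low} and Fubini's theorem give
\[
\int_{\bO}\Lambda_p\,d\Sigma\gtrsim\int_0^{s_0}s^{2-(\mu-1)(p-2)}\,ds,
\]
which is infinite if $(\mu-1)(p-2)\ge3$. Theorem \ref{thm:main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo} (iv)]
For small $r$, put
\[
P(r)=e^{-\psi(r)},\qquad\psi(r)=r^{-3}\bigl(\log\tfrac1r\bigr)^{-3/2},
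\]
and extend $P$ smoothly with $P''>0$ on $(0,\infty)$. The domain is $C^\infty$ and strictly convex. For small $r$ we have $P\le\min\{P'',P'/r\}$ and $P'\le P^{1/2}$. So we may take $\varkappa=\min\{P,c\}$.

By Lemma \ref{lem:rev}, near the poles $\Lambda_2(z)$ is bounded above and below by multiples of $r^{-2}(\log\frac1r)^{-3/2}$. Hence $\Lambda_2\in L^1(\bO)$.

On the other hand, let $\varphi$ equal $(\log\frac1r)^{1/4}$ near one pole and be smooth elsewhere. Then $\varphi\in H^1(\bO)$, while
\[
\int_{\bO}\Lambda_2\varphi^2\,d\Sigma\gtrsim\int_0^c\frac{dr}{r\log(1/r)}=\infty .
\]
Thus \eqref{trace} fails, and so does $(R_2)$.
\end{proof}

\end{document}
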